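\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cO{{\mathcal O}}
\def\cL{{\mathcal L}}
\def\cK{{\mathcal K}}
\def\cN{{\mathcal N}}
\def\cU{{\mathcal U}}
\def\cG{{\mathcal G}}
\def\cI{{\mathcal I}}
\def\cH{{\mathcal H}}
\def\one{{\bf 1}}
\def\eps{\varepsilon}
\def\Op{{\rm Op}^W_h}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Phase space tunneling in the optimal range]{Resonance widths for multidimensional phase space tunneling in the optimal range of parameters}
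\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the resonances of size $\cO(h)$ of $P=-h^2\Delta\,{\bf I}_2+{\rm diag}(x_n-\mu,\tau V_2(x))+hR(x,hD_x)$, where $V_2$ is an analytic potential with a non degenerate well and $R$ is an off-diagonal first-order coupling. Grigis and Martinez found the width of the lowest one when $\mu$ is small and $\tau$ is small in terms of $\mu$. We assume only that $\tau\mu\sup|V_2|\leq\eps_0\delta^2$, where $\delta$ measures the domain of analyticity and $\eps_0$ depends only on the dimension. The shape of $V_2$ is arbitrary, and the broken instantons need not be unique or non degenerate. If the coupling does not vanish identically on the crossing near one of them, then all these resonances have width $e^{-2S/h}$ up to powers of $h$, with the same explicit action $S$, and each simple level has a complete asymptotic expansion. For $\tau\leq1$ the condition is optimal up to the constant: when $\tau\mu$ is large, a generic coupling produces exponentially larger widths along a sequence $h\to0$.
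\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$, $x=(x',x_n)\in\R^n$, and $\mu,\tau>0$. This paper is about the operator
$$
P=\begin{pmatrix}P_1&hr\\ hr^*&P_2\end{pmatrix},\qquad P_1=-h^2\Delta+x_n-\mu,\qquad P_2=-h^2\Delta+V,
$$
where $V=\tau V_2$ and $r=\sum_{j=1}^nc_j(x)hD_{x_j}+c_0(x)$. The real potential $V_2$ satisfies
\be\label{H1}
V_2(0)=0,\quad V_2>0\mbox{ elsewhere},\quad V_2''(0)>0,\quad\liminf_{|x|\to\infty}V_2>0.
\ee
We assume that, for some $\delta>0$, $V_2$ and the $c_j$ extend to bounded holomorphic functions in
\be\label{H2}
\Omega_\delta=\{x\in\C^n\,;\ |\Im x|^2<\delta(\delta+|\Re x_n|)\}.
\ee
(The $c_j$ may also be polynomials in $h$.) These are the standing assumptions of \cite{GM2}, up to the value of $\delta$. Write $p_1,p_2$ for the symbols of $P_1,P_2$. The shell $p_2^{-1}(0)=\{(0,0)\}$ does not meet $p_1^{-1}(0)$, but it lies over the region allowed to $P_1$. The barrier between the two channels is therefore seen only in phase space.

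For small $\theta>0$, a subscript $\theta$ indicates that $x_n$ is replaced by $x_n-i\theta$. Let $\cH=L^2\oplus H^1$, where Sobolev norms are semiclassical, and let $P_\theta$ act on $\{u\in\cH\,;\,P_\theta u\in L^2\oplus L^2\}$. The resonances near $0$ are its eigenvalues in $\{\Im\rho>-\theta\}$; as usual, they do not depend on $\theta$. Those of size $\cO(h)$ are of the form $he+o(h)$, where $e$ is an eigenvalue of
\be\label{osc}
-\Delta+\tfrac12\la V''(0)x,x\ra .
\ee
We denote by $e_1$ the first eigenvalue and by $\rho_1$ the corresponding resonance.

Exponential upper bounds for such widths are due to Martinez \cite{Ma1,Ma2,Ma3}. Sharp results in dimension one were obtained by Nakamura \cite{Na} and Baklouti \cite{Ba}; see \cite{DR} for a recent one-dimensional example of sharp microlocal tunneling. In higher dimensions, Grigis and Martinez \cite{GM2}, building on their work \cite{GM1} on tunneling in the position variables, proved
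\be\label{GM}
\Im\rho_1=-h^{3/2}f(h,\ln\tfrac1h)e^{-2S/h},\qquad f\sim\sum_{0\leq m\leq\ell}f_{\ell,m}h^\ell(\ln\tfrac1h)^m,\quad f_{0,0}>0.
\ee
Here $S$ is given by the action of a broken instanton. They require $\mu$ to be small, $\tau$ to be smaller than an unspecified $\tau(\mu)$, and $r$ to be elliptic at the corner of the instanton. For the other resonances they obtain upper bounds.

We replace the two smallness conditions by the single condition
\be\label{H3}
\tau\mu\,\sup_{\Omega_\delta}|V_2|\leq\eps_0\delta^2,\qquad\eps_0=\eps_0(n).
\ee
It allows $\tau=1$ when $\mu$ is small, and it allows every $\mu$ when $\tau\leq c/\mu$. In the second case the instantons go far from the well, through a potential of arbitrary shape, and they may be degenerate or form a continuum. We determine the exponential rate of every low-lying resonance, and obtain complete expansions for the simple levels (Theorem \ref{main} and Corollary \ref{cor}). We also show that the result is false without a bound on $\tau\mu$ (Theorem \ref{opt}). We do not determine the best constant $\eps_0$, and we keep the first potential linear.

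Like \cite{GM2}, we begin by conjugating $P$ with a Fourier multiplier with cubic phase. We choose the one that diagonalizes $P_1$ (see \cite{AH}). The first channel then reduces to a pole on a hyperplane, and there is no turning point to cross. The decay in the second channel is governed by a Finsler distance, as in \cite{KR}. We continue the WKB solutions of Helffer and Sj\"ostrand \cite{HS} through the hyperplane in a class of amplitudes modelled on paired Lagrangian distributions \cite{MU}. The width is a flux at large momentum. To compute it from information near the hyperplane, we use an analytic cut-off placed at momenta of size $\ln\frac1h$.

Section 2 contains the geometry and Section 3 the statements. The asymptotic solutions are built in Section 4. Weighted estimates are proved in Section 5 and applied in Section 6. Sections 7 and 8 finish the proofs of the two theorems. Two technical lemmas are proved in the appendices.

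\section{Geometrical Preliminaries}

The dilation $x\mapsto\delta x$, followed by division of $P$ by $\delta$, replaces $(\delta,h,\mu,V)$ by $(1,h\delta^{-3/2},\mu/\delta,V(\delta\,\cdot)/\delta)$. It preserves (\ref{H3}). In all constructions and proofs we therefore take $\delta=1$. Put
$$
M=\sup_{\Omega_1}|V|,\qquad\mu_1=1+\mu,\qquad\kappa=\eps_1\sqrt\mu/\mu_1 .
$$
Here $\eps_1$ is small in terms of $n$, and then $\eps_0$ is small in terms of $\eps_1$. We assume $\mu M\leq\eps_0$, so that $\kappa\sqrt M\leq\sqrt{\eps_0}$. In this section $C$ depends only on $n$. Cauchy's inequalities give $|V''|\leq CM$ on
$$
\Omega'=\{|\Im x|\leq\tfrac12(1+|\Re x_n|)^{1/2}\}.
$$
Since $V\geq0$, it follows that $|\nabla\sqrt V|\leq C\sqrt M$ on $\R^n$. Set
$$
F(\xi)=\tfrac13\xi_n^3+\xi'^2\xi_n,\qquad q(\xi)=\nabla F(\xi)=(2\xi_n\xi',\xi^2).
$$
The canonical transformation $z=x+q(\xi)$ turns $p_1$ and $p_2$ into
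$$
t:=z_n-\mu,\qquad\widetilde p(z,\xi):=\xi^2+V(z-q(\xi)).
$$
For real $z,\zeta$ with $|\zeta|\leq\kappa$, define
$$
H(z,\zeta)=|\zeta|^2-\min\big(V(z+q(\zeta)),2\kappa^2\big),\qquad{\mathcal C}_z=\{|\zeta|\leq\kappa\,;\ H(z,\zeta)\leq0\}.
$$

\begin{lemma}\label{convex}
The function $H$ is even and convex in $\zeta$. The set ${\mathcal C}_z$ contains the ball of radius $\frac12\min(\sqrt{V(z)},\kappa)$ and is contained in the ball of radius $2\sqrt{V(z)}$. For $z_n\leq3\mu_1$, $|\zeta|\leq\kappa$ and all $\eta\in\R^n$,
\be\label{Rep}
\Re\widetilde p(z,\eta+i\zeta)\geq\tfrac12|\eta|^2-H(z,\zeta).
\ee
\end{lemma}
\begin{proof}
We have $\sqrt{V(z+q(\zeta))}=\sqrt{V(z)}+\cO(\sqrt{\eps_0}|\zeta|)$, which gives the inclusions. If $V(z)>4\kappa^2$, then $H=|\zeta|^2-2\kappa^2$. Otherwise the Hessian of $\zeta\mapsto V(z+q(\zeta))$ is $\cO(\sqrt{\eps_0})$, and $H$ is the maximum of two convex functions.

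Put $x=z+q(\zeta)$. The point $z-q(\eta+i\zeta)$ has real part $x-q(\eta)$ and imaginary part $\cO(\kappa|\eta|)$. It lies in $\Omega'$: this is clear if $|\eta|^2\leq8\mu_1$, and otherwise $x_n-|\eta|^2\leq-|\eta|^2/2$. By Taylor's formula,
$$
\Re V(z-q(\eta+i\zeta))\geq V(x-q(\eta))-CM\kappa^2|\eta|^2.
$$
As $\min(V,2\kappa^2)$ has Lipschitz constant $C\kappa\sqrt M$, (\ref{Rep}) follows.
\end{proof}

Give a path the length $\int\max_{\zeta\in{\mathcal C}_z}\zeta\cdot\dot z$. For this Finsler metric, let $\varphi(z)$ be the distance from $0$ and $\varphi_+(z)$ the distance to $\{t\geq0\}$. A Lipschitz function whose gradient belongs to ${\mathcal C}_z$ almost everywhere is called a \emph{subsolution}; $\pm\varphi$ and $\pm\varphi_+$ are examples. Define
$$
S=\varphi_+(0),\qquad\cG=\{\varphi+\varphi_+=S\},\qquad Z=\{z'\,;\ \varphi(z',\mu)=S\}.
$$
The compact set $\cG$ is the union of the shortest paths from $0$ to $\{t=0\}$. The segment $[0,\mu{\bf e}_n]$, where ${\bf e}_n=(0,\dots,0,1)$, gives
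\be\label{sizeS}
0<S\leq C\sqrt M\,\mu\min(\mu,1)\leq C\sqrt{\eps_0\mu}.
\ee
Integrating $|\nabla V|\leq C\sqrt{MV}$ along paths gives $\min(V,\kappa^2)\leq C\sqrt M\varphi$. Together with $V\leq\eps_0/\mu$, this shows that $V\leq\kappa^2/16$ on $\{\varphi\leq3S\}$. In that region, $|\nabla\varphi|\leq\kappa/2$ and $H(z,\zeta)=-\widetilde p(z,i\zeta)$. The metric there is analytic and strongly convex away from $0$.

\begin{lemma}\label{smooth}
Near $\cG$, $\varphi$ is analytic and $H(z,\nabla\varphi)=0$. Moreover $\varphi''(0)=(V''(0)/2)^{1/2}$. The field $X=\partial_\zeta H(z,\nabla\varphi)$ satisfies $X_n>0$ on $Z\times\{\mu\}$.
\end{lemma}
\begin{proof}
Near $0$, the outgoing manifold of the hyperbolic fixed point of $H$ is the graph of the gradient of an analytic solution of the eikonal equation. This solution, normalized to vanish at $0$, is $\varphi$, as in \cite{HS,KR}. Further out, $\varphi-\eps$ is the distance from the smooth hypersurface $\{\varphi=\eps\}$. A Finsler distance from a smooth hypersurface is smooth near any point beyond which a minimizing geodesic continues to minimize \cite[Sections 1.3 and 4]{LN}.

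This covers the end points as well. Indeed, a shortest path to $\{t=0\}$ meets it normally. Its short prolongation minimizes the distance from $\{t=0\}$, and hence from $0$, since every path must cross the hyperplane. Analyticity is propagated by the Hamilton flow. At an end point, $\nabla\varphi=(0,\zeta_n)$ with $\zeta_n>0$, and $X=2\zeta_n({\bf e}_n-\nabla V(z+q(\nabla\varphi)))$ with $\nabla V$ small.
\end{proof}

For $z'$ near $Z$ we set
$$
\psi(z')=\varphi(z',\mu),\qquad\zeta_*(z')=\partial_{z_n}\varphi(z',\mu).
$$
Thus $\psi$ is analytic and $\psi\geq S$, with equality exactly on $Z$. The number $S$ has a simple expression in terms of the Agmon distance $d(x)$ from $0$ for the metric $V\,dx^2$. In dimension one it is Landau's exponent \cite[\S\S51--52]{LL}.

\begin{lemma}\label{Landau}
With $\Sigma=\{x\in\R^n\,;\ V(x)=x_n-\mu\leq\mu\}$, one has
\be\label{formulaS}
S=\min_{x\in\Sigma}\Big(d(x)-\tfrac23(x_n-\mu)^{3/2}\Big).
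\ee
The minimum is attained exactly at the points $(z',\mu+\zeta_*(z')^2)$, $z'\in Z$.
\end{lemma}
\begin{proof}
Put ${\mathcal S}=d-\frac23V^{3/2}$. The map $x=z+q(\zeta)$ sends the null trajectories of $H$ in our region to those of $|\zeta|^2-V(x)$, and $\zeta\cdot dx=\zeta\cdot dz+2\,dF(\zeta)$. A shortest path to $(z',\mu)$, $z'\in Z$, thus gives a curve of Agmon length $S+\frac23\zeta_*^3$ ending at $(z',\mu+\zeta_*^2)\in\Sigma$. At this point ${\mathcal S}\leq S$.

Conversely, $V\leq C\sqrt M\,d$ gives ${\mathcal S}\geq d/2$ on $\Sigma$. So the minimum is attained at some $x$ with $d(x)\leq2S$. Along a minimal Agmon geodesic to $x$ we have $V\leq\kappa^2/16$, and ${\mathcal S}$ is strictly increasing. Hence the geodesic does not meet $\Sigma$ earlier. Its final momentum $\zeta$ therefore satisfies $\zeta\cdot{\bf n}\geq0$, where ${\bf n}={\bf e}_n-\nabla V(x)$ is normal to $\Sigma$. By the first variation formula, $\zeta-\sqrt V{\bf e}_n$ is a multiple of ${\bf n}$. Since $|\zeta|^2=V$, either $\zeta=\sqrt V{\bf e}_n$ or $\zeta\cdot{\bf n}=-\sqrt V\,{\bf e}_n\cdot{\bf n}<0$, and the latter is excluded. The corresponding $z$-curve joins $0$ to $\{t=0\}$ and has length ${\mathcal S}(x)$. Hence ${\mathcal S}(x)\geq S$.
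\end{proof}

\begin{remark}\label{inst}
Each minimizer $x$ in (\ref{formulaS}) defines a broken instanton in the sense of \cite{GM2}. It follows $p_2$ from $(0,0)$ to $(x,i\zeta_*{\bf e}_n)$, then $p_1$ to $(x,-i\zeta_*{\bf e}_n)$, and then $p_2$ back to $(0,0)$. The action of this loop is $2iS$, and $S$ is the number called $S(\mu)$ in \cite[Section 4]{GM2}.

Suppose that $\mu$ and $\tau\mu$ are small in terms of $V_2$. Then the minimizers satisfy $|x|=\cO(\mu)$, and $d$ is analytic and strictly convex there. The equations $\nabla_{x'}d=0$, $x_n-\mu=V$ have only one such solution. At the corresponding point, $\varphi''=d''(1-2\zeta_*d'')^{-1}>0$. So in this case $Z$ is one point and $\psi''>0$.
\end{remark}

The last lemma of this section provides smooth weights in spite of the cut locus.

\begin{lemma}\label{weights}
For every neighborhood ${\mathcal V}$ of $\cG$ there is a smooth subsolution $\Phi$ with the following properties:
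\begin{itemize}
\item $0<\Phi\leq\min(\varphi,3S)$ away from $0$, and $\Phi\geq S$ on $\{t\geq0\}$;
\item $\Phi=\varphi$ near $\cG$, and $\Phi<\varphi$ outside ${\mathcal V}$;
\item $\Phi$ is constant outside a compact subset of $\{z_n<2\mu_1\}$.
\end{itemize}
\end{lemma}
\begin{proof}
The function $\Theta=\varphi+\varphi_+-S$ is proper, vanishes exactly on $\cG$, and satisfies $0\leq\Theta\leq2\varphi$. Take $\eps$ so small that $\{\Theta\leq16\eps\}\subset{\mathcal V}$ and $\varphi$ is smooth near this set. By convexity, $\Psi_0=\varphi-\Theta/4$ is a subsolution. It satisfies $\Psi_0\geq\varphi/2$ everywhere, and $\Psi_0\geq S$ on $\{t\geq0\}$.

Let $\Psi$ be a mollification of $(1-\eps')\Psi_0+2\eps$. If $\eps'$ and then the mollification radius are small, $\Psi$ is a subsolution on $\{\Theta\geq\eps/2\}$, and $|\Psi-\Psi_0-2\eps|\leq\eps/2$ on $\{\varphi\leq3S\}$. On $\{\varphi\geq3S\}$ we have $S+2\eps<\Psi<\varphi-\eps$.

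Let $\min_\eps(a,b)$ be a smooth regularized minimum. It is nondecreasing, commutes with adding constants, lies between $\min(a,b)-\eps/4$ and $\min(a,b)$, and equals $\min(a,b)$ if $|a-b|\geq\eps$. Then $\widetilde\Phi=\min_\eps(\varphi,\Psi)$ equals $\varphi$ on $\{\Theta\leq\eps\}$ and equals $\Psi<\varphi$ on $\{\Theta\geq16\eps\}$. It is a smooth subsolution, and $\widetilde\Phi\geq\min_\eps(S,S+\eps)=S$ on $\{t\geq0\}$. The set $\{\widetilde\Phi\leq S+\eps\}$ is compact, and its part in $\{t\geq0\}$ lies in $\{\varphi\leq S+2\eps\}$. Take $\Phi=g(\widetilde\Phi)$, where $0\leq g'\leq1$, $g(a)=a$ for $a\leq S+\eps/2$, and $g$ is constant for $a\geq S+\eps$.
\end{proof}

\section{Main Results}

Let $r(x,\xi)$ be the principal symbol of $r$. Its value on the crossing is the analytic function
$$
r_*(z')=r\big(z+q(\nabla\varphi),\,i\nabla\varphi\big)\big|_{z=(z',\mu)}.
$$
For lower bounds we assume that
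\be\label{H4}
\mbox{the Taylor series of $r_*$ is non zero at some point of $Z$.}
\ee
The ellipticity assumption of \cite{GM2} is that $r_*$ itself is non zero there. Let $a_0>0$ be the solution near $\cG$ of
$$
X\cdot\nabla a_0+\tfrac12({\rm div}X)a_0=e_1a_0,\qquad a_0(0)=\pi^{-n/4}(\det\varphi''(0))^{1/4}.
$$

\begin{theorem}\label{main}
There is $\eps_0=\eps_0(n)>0$ such that the following holds under (\ref{H1}), (\ref{H2}) and (\ref{H3}). Let $e$ be an eigenvalue of (\ref{osc}), and let $\nu$ be the largest degree of the associated Hermite polynomials. Let $\rho$ be any resonance with $\rho=he+o(h)$.

{\rm(i)} One has $|\Im\rho|\leq Ch^{2-n/2-\nu}e^{-2S/h}$. If (\ref{H4}) holds, there is $N$ such that $-\Im\rho\geq h^Ne^{-2S/h}$ for all small $h$.

{\rm(ii)} If $e$ is simple, then
$$
\Im\rho=-h^{2-n/2-\nu}\int_{\R^{n-1}}b(z';h)e^{-2\psi(z')/h}dz'+\cO(h^\infty e^{-2S/h}),
$$
where $b\sim\sum_{0\leq2m\leq k}b_{k,m}(z')h^{k/2}(\ln\frac1h)^m$ is smooth and compactly supported near $Z$.

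{\rm(iii)} If $e=e_1$, only even $k$ occur, and near $Z$
$$
b_{0,0}=\pi\,|r_*|^2\,a_0(\cdot,\mu)^2\,e^{-2e_1\zeta_*}.
$$
\end{theorem}

\begin{corollary}\label{cor}
Assume (\ref{H1}), (\ref{H2}) and (\ref{H3}).

{\rm(a)} If $\psi''>0$ on $Z$ and $r_*\neq0$ at one point of $Z$, then (\ref{GM}) holds, with
$$
f_{0,0}=\pi^{(n-1)/2}\sum_{z'\in Z}b_{0,0}(z')\,(\det\psi''(z'))^{-1/2}.
$$

{\rm(b)} If $e$ is simple and (\ref{H4}) holds, then $e^{2S/h}\Im\rho$ has a complete asymptotic expansion in rational powers of $h$ and integer powers of $\ln\frac1h$. Its first term is $-Ch^\alpha(\ln\frac1h)^\beta$ with $C>0$.
\end{corollary}
\begin{proof}
Part (a) is Laplace's method. A Laplace integral with analytic phase and smooth compactly supported amplitude has an expansion in the $h^\alpha(\ln\frac1h)^\beta$, where $\alpha$ runs through finitely many rational arithmetic progressions determined by the phase \cite[Chapter 7]{AGV}. Apply this to each term in (ii). The resulting expansion is non zero by (i).
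\end{proof}

By Remark \ref{inst}, part (a) contains the theorem of \cite{GM2}, and extends it to $\tau=1$.

For the second theorem, let ${\mathfrak B}$ be the open unit ball in the Banach space of $h$-independent couplings $r$, with norm $\max_j\sup_{\Omega_\delta}|c_j|$.

\begin{theorem}\label{opt}
Assume (\ref{H1}) and (\ref{H2}). For all $\mu,\tau>0$ there is a residual set of $r\in{\mathfrak B}$ for which
$$
\limsup_{h\to0}\,h\ln|\Im\rho_1|\geq-9\delta\sqrt\mu .
$$
Consequently there is $C_1=C_1(V_2,\delta)$ such that, if $\tau\leq1$ and $\tau\mu\geq C_1$, this $\limsup$ is strictly larger than $-2S$, with $S$ defined by (\ref{formulaS}).
\end{theorem}

\section{Reduction and WKB Constructions}

From now on constants may depend on $V,\mu,r$ and $e$, unless otherwise stated.

\subsection{The reduced operator}
Let $U=e^{-iF(hD)/h}$. Then $UxU^{-1}=z-q(hD)$ and $UP_1U^{-1}=t$. We take $\theta=h/4$ and set $Q=UP_\theta U^{-1}$. Thus
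\be\label{Q}
Q-\rho=\begin{pmatrix}t-h\omega&h\widetilde r\\ h\widetilde r^\dagger&\widetilde P-\rho\end{pmatrix},\qquad\omega=\frac\rho h+\frac i4,
\ee
where $\widetilde P,\widetilde r,\widetilde r^\dagger$ are the conjugates of $P_{2,\theta},r_\theta,(r^*)_\theta$. Let $S(1)$ denote the symbols that are bounded together with all their derivatives.

\begin{lemma}\label{struct}
There is $\eps_2=\eps_2(n)>0$ such that, for $c$ bounded and holomorphic in $\Omega_1$,
$$
UcU^{-1}=\Op(\widetilde c)+B_c .
$$
The symbol $\widetilde c$ is holomorphic in $|\Im\xi|<\eps_2/\sqrt{\mu_1}$, and is a classical symbol in $S(1)$ uniformly in this strip. It equals $c(z-q(\xi))+\cO(h^2)$ for $z_n\leq3\mu_1$. The operator $B_c$ is uniformly bounded, and
$$
\|\one_{z_n\leq3\mu_1}B_c\|+\|B_c\one_{z_n\leq3\mu_1}\|=\cO(e^{-\eps_2\sqrt{\mu_1}/h}).
$$
The same holds for $c_\theta$, which has an expansion in powers of $h$.
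\end{lemma}
\begin{proof} See Appendix \ref{appA}. \end{proof}

We choose $\eps_1<\eps_2/2$, and then $\eps_0$ so that $6S<\eps_2\sqrt{\mu_1}$, which is possible by (\ref{sizeS}). Let $\Phi$ be as in Lemma \ref{weights}. Then $e^{\Phi/h}B_ce^{-\Phi/h}=B_c+\cO(h^\infty)$. A shift of the $\xi$-contour shows that $e^{\Phi/h}\Op(\widetilde c)e^{-\Phi/h}$ has the kernel
\be\label{Kur}
\frac1{(2\pi h)^n}\int e^{i(z-y)\xi/h}\,\widetilde c\Big(\frac{z+y}2,\ \xi+i\int_0^1\nabla\Phi(y+u(z-y))du\Big)d\xi .
\ee
The amplitude is symmetric in $(z,y)$. So this is a classical pseudodifferential operator with Weyl symbol $\widetilde c(z,\xi+i\nabla\Phi)+\cO(h^2)$ (see \cite{Ma4} for the calculus).

The next lemma holds for all $\mu,\tau>0$. Put $\cN=P_2+h$, $\varpi(z)=\min(|z|,1)$, and $\|T\|_\cN=\|\cN^{-1/2}T\cN^{-1/2}\|$.

\begin{lemma}\label{loc}
One has
\be\label{coerc}
\|\varpi Uu\|\leq C(\|P_2^{1/2}u\|+h\|u\|).
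\ee
Every resonance of size $\cO(h)$ is $he+o(h)$ for some eigenvalue $e$ of (\ref{osc}), and the multiplicities agree. For small $\eps>0$, $\|(Q-\rho)^{-1}\|$ is polynomially bounded in $h^{-1}$ on $|\rho-he|=\eps h$.
\end{lemma}
\begin{proof}
Let $\chi\in C_0^\infty$ equal $1$ near $0$, and put $u_0=\chi(x)\chi(hD)u$. Both $\|u-u_0\|$ and $\|(x+q(hD))u_0\|$ are bounded by the right side of (\ref{coerc}). Since $U^{-1}zU=x+q(hD)$, this proves (\ref{coerc}).

Now let $\theta=Kh$ for any fixed $K>0$, and let $\rho=\cO(h)$ with $|\Im\rho|\leq\theta/2$. Eliminating the first component reduces $P_\theta-\rho$ to
$$
P_{2,\theta}-\rho-h^2(r^*)_\theta(P_1-i\theta-\rho)^{-1}r_\theta:\ H^1\to H^{-1}.
$$
The operator $(r_{\pm\theta}-r(0,0))\cN^{-1/2}$ is uniformly bounded. Using (\ref{coerc}), we get
\be\label{rN}
\begin{gathered}
\|r_{\pm\theta}\cN^{-1/2}\|\leq Ch^{-1/2},\qquad\|\varpi Ur_{\pm\theta}\cN^{-1/2}\|\leq C,\\
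|t-i\theta-\rho|^{-1}\leq C(1+\varpi^2/h).
\end{gathered}
\ee
So the coupling term is $\cO(h)$ in the norm $\|\cdot\|_\cN$. Since $V_\theta-V=\cO(h\sqrt V+h^2)$, we also have $\|V_\theta-V\|_\cN=\cO(h^{1/2})$. On the other hand, $\cN^{1/2}(P_2-\rho)^{-1}\cN^{1/2}$ is bounded at distance $\eps h$ from the spectrum of $P_2$. The Neumann series gives the resolvent bound. Deforming both perturbations to $0$ gives the multiplicities, by the harmonic approximation for $P_2$.
\end{proof}

\subsection{From the well to the hyperplane}
Fix a weight $\Phi_1$ as in Lemma \ref{weights}. Choose $t_0>0$ and then
$$
\cU=\{\varphi+\varphi_+<S+\eps\}
$$
so small that $\Phi_1=\varphi$ near $\overline\cU$, and $X_n>0$ on $\cU\cap\{t\geq-3t_0\}$. The backward trajectories of $X$ stay in $\cU$ and tend to $0$. A superscript $\varphi$ denotes conjugation $e^{\Phi_1/h}(\cdot)e^{-\Phi_1/h}$. Conjugated operators act on functions on $\cU$, locally and modulo $\cO(h^\infty)$.

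By (\ref{Q}), $e^{-\varphi/h}(a^{(1)},a)$ is annihilated by $Q-\rho$ when
\be\label{Schur}
a^{(1)}=-h(t-h\omega)^{-1}\widetilde r^\varphi a,\qquad(\cL-\cK)a=0,
\ee
where
$$
\cL=h^{-1}(\widetilde P^\varphi-\rho),\qquad\cK=h\,\widetilde r^{\dagger\varphi}(t-h\omega)^{-1}\widetilde r^\varphi .
$$
On smooth amplitudes, $\cL$ is $X\cdot\nabla$ plus a function, up to $\cO(h)$. Let $m$ be the multiplicity of $e$. Put $s=h$ if $e=e_1$, and $s=h^{1/2}$ otherwise.

\begin{proposition}\label{well}
There are real formal series $E_j=e+\cO(s)$ in $s$ and amplitudes $a_j$, $1\leq j\leq m$, with the following properties. Each $h^{\nu/2}a_j$ is a classical symbol in powers of $s$ on $\cU\cap\{t<0\}$. One has $(\cL-\cK)a_j=\cO(h^\infty)$ for $\rho=hE_j$. After a cut-off, the functions $h^{-n/4}e^{-\varphi/h}a_j$ are orthonormal modulo $\cO(s)$. If $e=e_1$, the leading amplitude is $a_0e^{i\partial_n\varphi/4}$.
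\end{proposition}
\begin{proof}
This is the construction of \cite[Section 3]{HS} (see also \cite[Chapter 3]{DS}), used for systems in \cite{Ma1,GM2}. We recall why it applies. First take $\theta=0$, and work with Taylor series at $0$. The first diagonal entry of $Q^\varphi$ is $-\mu+z_n$, which is invertible. The second is $h(X\cdot\nabla+\frac12{\rm div}X-h\Delta+\cdots)$. After the scaling $z=h^{1/2}y$, the system is a formal series in $h^{1/2}$, symmetric for the weight $e^{-2\varphi/h}$. The leading part of the second entry is $h$ times the oscillator (\ref{osc}), conjugated by its ground state.

The formal spectral projector at $he$ has rank $m$. It preserves $h^{-\nu/2}\C[[z,h^{1/2}]]^2$, because the resolvent of the leading part does not raise the degree in $y$. Diagonalizing the resulting Hermitian matrix of formal series gives the $E_j$ and the Taylor series of the $a_j$. The transport equations along $X$ remove the flat errors and continue the amplitudes. For $e=e_1$ these equations are solved directly in powers of $h$. Finally, replace $z_n$ by $z_n-ih/4$ in the formal solution.
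\end{proof}

We use the same resummation for those $E_j$ that coincide as formal series.

\subsection{Through the hyperplane}
For integers $p$ and $k\geq0$, let $S^p_k$ consist of the smooth functions $b(z,\sigma;s)$, $z\in\cU$, $\sigma\in\R$, $0\leq s\ll1$, with the following behavior. They decrease rapidly with all derivatives as $\sigma\to-\infty$. For $\sigma\geq1$,
$$
b\sim\sum_{j\geq0}\sum_{l\leq k}\sigma^{p-j}(\ln\sigma)^l\gamma_{j,l}(z,h\sigma;s),
$$
where $\gamma_{j,l}(z,\eta;s)$ is smooth for $\eta\geq0$ and rapidly decreasing in $\eta$ with all derivatives. The sign $\sim$ means that $\partial_z^\alpha\partial_\sigma^\beta\partial_s^{\beta'}$ of the remainder after $J$ terms is $\cO(\sigma^{p-J+1-\beta+\beta'}\la h\sigma\ra^{-\infty})$, locally uniformly in $z$. Such series can be resummed by Borel's lemma. Put
$$
I[b](z)=\int_\R e^{-it\sigma}b(z,\sigma;s)\,d\sigma,\qquad\cI^p_k=I[S^p_k].
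$$
The $I[b]$ with $b$ of order $-\infty$ are exactly the smooth functions of $(z,s)$; we simply call these \emph{smooth}. An element of $\cI^0_k$ and its $hD$-derivatives are $\cO(h^{-2})$.

\begin{lemma}\label{calc}
Let $\rho=hE_j$, and work on $\cU\cap\{t>-3t_0\}$, modulo $\cO(h^\infty)$.

{\rm(a)} The operators $\widetilde r^\varphi$ and $\widetilde r^{\dagger\varphi}$ preserve $\cI^p_k$.

{\rm(b)} Division by $t-h\omega$ maps $\cI^{-1}_k$ into $\cI^0_{k+1}$. It maps a smooth $g$ to an element $I[b]$ of $\cI_0^0$ with $b=i(g|_{t=0}+\cO(s))e^{i\omega h\sigma}$ on $\{t=0\}$, modulo order $-\infty$.

{\rm(c)} If $f\in\cI^0_k$ is $\cO(h^\infty)$ for $t<-2t_0$, there is $g=:\cL^{-1}f\in\cI^{-1}_k$ with the same property and $\cL g=f$. If $f$ is smooth, so is $g$.
\end{lemma}
\begin{proof} See Appendix \ref{appB}. \end{proof}

Let $\chi(t)$ equal $1$ for $t\leq-2t_0$ and $0$ for $t\geq-t_0$. The function $(\cL-\cK)\chi a_j$ is $h^{-\nu/2}$ times a smooth function, and is negligible outside $\{-2t_0\leq t\leq-t_0\}$. Define
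$$
g_0=-\cL^{-1}(\cL-\cK)\chi a_j,\qquad g_{k+1}=\cL^{-1}\cK g_k .
$$
By Lemma \ref{calc}, $h^{\nu/2}g_0$ is smooth and $h^{\nu/2}g_k\in h^k\cI^{-1}_{k-1}$ for $k\geq1$. A resummation $a$ of $\chi a_j+\sum_kg_k$ solves (\ref{Schur}) on $\cU$ modulo $\cO(h^\infty)$. Its leading term is that of $a_j$, continued by the first transport equation. The $k$-th term of $h^{\nu/2}a^{(1)}$ belongs to $h^{k+1}\cI^0_k$. With $\chi_0\in C_0^\infty(\cU)$ equal to $1$ near $\cG$, we set
$$
w_j=h^{-n/4}\chi_0\,e^{-\varphi/h}(a^{(1)},a).
$$

Now fix $\Phi$ as in Lemma \ref{weights}, with ${\mathcal V}$ relatively compact in the interior of $\{\chi_0=1\}$. Then
\be\label{quasi}
\|e^{\Phi/h}(Q-hE_j)w_j\|=\cO(h^\infty).
\ee
Near $\overline{\mathcal V}$ this follows from the construction and from $\Phi\leq\varphi$. Elsewhere it follows from the pseudolocality of $e^{\Phi/h}Qe^{-\Phi/h}$, since $e^{\Phi/h}w_j$ is exponentially small outside ${\mathcal V}$.

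\subsection{The outgoing wave}\label{out}
Near $t=0$, write $\varphi=\psi+\zeta_*t+t^2g(z)$. In this subsection $\xi$ is the variable dual to $t$. With $\xi=i\zeta_*(z')-\eta$, we have
$$
e^{-\varphi/h}I[b]=\int e^{(it\xi-\psi)/h}\,e^{-t^2g/h}\,h^{-1}b(z,\eta/h;s)\,d\eta .
$$
For $\eta\geq1$, the function $b(z,\eta/h;s)$ has an expansion in $s$ and $\ln\frac1h$, with coefficients rapidly decreasing in $\eta$. Expand $e^{-t^2g/h}h^{-1}b$ in powers of $t$. Then replace $t$ by $ih\partial_\xi=-ih\partial_\eta$, which amounts to discarding exact differentials in $\eta$. Since $t^2/h$ becomes $\cO(h)$, we obtain a formal series independent of $t$. We call it the \emph{outgoing symbol}. It vanishes if $b$ has order $-\infty$.

Let $h^{-n/4-\nu/2}(A_1,A_2)$ be the outgoing symbol of $w_j$, without the factor $\chi_0$. By the preceding subsection, $A=(A_1,A_2)$ is a series in the $s^k(h\ln\frac1h)^l$, and $A_2=\cO(h)$. If $a_{j,0}$ denotes the leading term of $h^{\nu/2}a_j$, continued to $\cU$, then Lemma \ref{calc}(b) shows that the leading term of $A_1$ is
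\be\label{lead}
-i\,r_*(z')\,a_{j,0}(z',\mu)\,e^{i\omega_0(i\zeta_*-\xi)},\qquad\omega_0=e+i/4 .
\ee

A pseudodifferential operator acts on the integrand above by the usual WKB formula, and commutes with $\partial_\eta$. Also, the $z'$-derivatives of the integrand at fixed $\eta$ and at fixed $\xi$ differ by exact differentials. Hence the operator acts on outgoing symbols by the substitutions $t\to ih\partial_\xi$ and $\xi'\to hD_{z'}+i\nabla\psi$ in the Taylor expansion of its symbol. Writing these formal operators in bold face, we get
\be\label{ray}
(i\partial_\xi-\omega)A_1+{\bf r}A_2=0,\qquad{\bf p}A_2+h\,{\bf r}^\dagger A_1=0 .
\ee
The leading term of ${\bf p}$ is $\widetilde p((z',\mu),(i\nabla\psi,\xi))$.

All coefficients in (\ref{ray}) are holomorphic in the half-strip $\{\Re\xi<-1,\ |\Im\xi|<3\kappa/4\}$, for $z'$ near $Z$. The leading term of ${\bf p}$ does not vanish there, by (\ref{Rep}). Therefore (\ref{ray}) determines each coefficient of $A_2$, and the $\xi$-derivative of each coefficient of $e^{i\omega_0\xi}A_1$, from the previous ones. By induction, all coefficients extend holomorphically to the half-strip. They are smooth in $z'$, they are $\cO(|\xi|^Ne^{\Re\xi/4})$ for some $N$ depending on the coefficient, and they still solve (\ref{ray}).

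Resum $A$ for real $\xi$. Let $\chi_1(\xi)$ equal $1$ for $\xi\leq-2$ and $0$ for $\xi\geq-3/2$, and define
$$
w_j^{\rm out}=h^{-n/4-\nu/2}\chi_0(z',\mu)\,e^{-\psi(z')/h}\int_\R e^{it\xi/h}\chi_1(\xi)A(z',\xi;h)\,d\xi .
$$
This function and its image by $Q$ are $\cO(h^{-N}e^{-S/h})$. With $D:=hD_{z_n}$, we have
\be\label{quasiout}
\|\one_{D\leq-3}(Q-hE_j)w^{\rm out}_j\|=\cO(h^\infty e^{-S/h}).
\ee
Indeed, $|\nabla\psi|^2\leq C(\psi-S)$. So each factor $t$ gains $h$ on $w_j^{\rm out}$, and each factor $hD_{z'}$ or $\nabla\psi$ gains $h^{1/2}$. We may thus replace the symbol of $Q$ by its Taylor polynomials in $(t,\xi')$ and use (\ref{ray}).

\section{Agmon Estimates}

\begin{proposition}\label{agmon}
Let $\Phi$ be as in Lemma \ref{weights}, and let $\rho=\cO(h)$ with $|\Im\rho|\leq h/8$. There is $N_0$ such that, for $u$ in the domain of $Q$,
$$
\|e^{\Phi/h}u\|_\cH\leq h^{-N_0}\big(\|e^{\Phi/h}(Q-\rho)u\|+\|u\|\big).
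$$
\end{proposition}
\begin{proof}
As in \cite{HS}, we use a logarithmic correction of the weight. For $N\geq1$ and $Nh\leq1$, put
$$
\Phi_h=\Phi-Nh\ln\Big(1+\frac\Phi{Nh}\Big),\qquad\nabla\Phi_h=\beta\nabla\Phi,\qquad\beta=\frac\Phi{\Phi+Nh}.
$$
Below, $c$ and $C$ do not depend on $N$. Since $\Phi\geq0$, we have $\partial^\alpha\beta=\cO(h^{-|\alpha|/2})$. Formula (\ref{Kur}) holds for $\Phi_h$. After the scaling $z=h^{1/2}y$, its amplitude is bounded in $S(1)$, and the semiclassical parameter is $\hbar=h^{1/2}$. By symmetry, the Weyl symbol is $\widetilde c(z,\xi+i\beta\nabla\Phi)+\cO(\hbar^2)$.

In particular, conjugation by $e^{\Phi_h/h}$ leaves $\widetilde r$ and $\widetilde r^\dagger$ uniformly bounded from $H^1$ to $L^2$ and from $L^2$ to $H^{-1}$, respectively. Replacing $V_\theta$ by $V$ costs $\cO(h)$.

Convexity of $H$ gives
$$
-H(z,\beta\nabla\Phi)\geq(1-\beta)\min(V,2\kappa^2)\geq c(1-\beta)\Phi .
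$$
Take $\chi_-(z_n)^2+\chi_+(z_n)^2=1$, with $\chi_-$ supported in $\{z_n<3\mu_1\}$ and $\chi_+$ in $\{z_n>2\mu_1\}$. Let $g(\eta)\leq|\eta|^2/2$ be smooth, equal to $|\eta|^2/2$ on a large ball, and large and constant outside a slightly larger ball. By (\ref{Rep}),
$$
\chi_-^2\Big(\Re V\big(z-q(\eta+i\beta\nabla\Phi)\big)-\beta^2|\nabla\Phi|^2+g(\eta)-c(1-\beta)\Phi\Big)\geq0 .
$$
After scaling, this symbol is bounded in $S(1)$. By the Fefferman--Phong inequality \cite[Theorem 18.6.8]{Ho}, its Weyl quantization is at least $-C\hbar^2=-Ch$.

On the support of $\chi_+$ the weight is constant, and (\ref{coerc}) gives
$$
\chi_+UP_2U^{-1}\chi_+\geq\tfrac12\chi_+(-h^2\Delta)\chi_++c\chi_+^2-Ch^2 .
$$
The commutators of $\chi_\pm$ with the pseudodifferential part of the potential are $\cO(h)$, and those with $B_V$ are $\cO(h^\infty)$. Adding the two estimates, we find
$$
\Re\la e^{\Phi_h/h}\widetilde Pe^{-\Phi_h/h}f,f\ra\geq\tfrac12\|h\nabla f\|^2+\la(c(1-\beta)\Phi-Ch)f,f\ra .
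$$

Put $(Q-\rho)u=(g_1,g_2)$. Then $u_1=(t-h\omega)^{-1}(g_1-h\widetilde ru_2)$, and
$$
\big(\widetilde P-\rho-h^2\widetilde r^\dagger(t-h\omega)^{-1}\widetilde r\big)u_2=g_2-h\widetilde r^\dagger(t-h\omega)^{-1}g_1 .
$$
The factor $(t-h\omega)^{-1}$ commutes with the weight and is at most $8/h$. So the coupling term contributes $\cO(h)\|f\|^2_{H^1}$, where $f=e^{\Phi_h/h}u_2$. We have $(1-\beta)\Phi\geq Nh/2$ where $\Phi\geq Nh$, and $e^{\Phi_h/h}\leq e^N$ elsewhere. Fixing $N$ large, we obtain
$$
h\|f\|_{H^1}^2\leq C\|e^{\Phi_h/h}(Q-\rho)u\|\,\|f\|_{H^1}+C_Nh\|u\|^2 .
$$
The proposition follows, since $e^{\Phi_h/h}$ and $e^{\Phi/h}$ differ by a factor polynomial in $h^{-1}$.
\end{proof}

\section{Comparison Between Formal and True Solutions}

Let $v$ be a normalized eigenfunction of $Q$ with eigenvalue $\rho=he+o(h)$.

\subsection{In the weighted norm}

\begin{proposition}\label{comp1}
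For each small $h$ there is a formal eigenvalue $E$ among the $E_j$ such that $\rho=hE+\cO(h^\infty)$. There is also $w=\sum_{E_j=E}\lambda_jw_j$, with $|\lambda|=1+\cO(h^{1/2})$, such that
$$
\|e^{\Phi/h}(v-w)\|_\cH=\cO(h^\infty).
$$
\end{proposition}
\begin{proof}
Let $\Pi$ be the spectral projector of $Q$ for the circle in Lemma \ref{loc}. By (\ref{quasi}), $\Pi w_j=w_j+\cO(h^\infty)$. These $m$ vectors form an almost orthonormal basis of the range of $\Pi$, in which $Q={\rm diag}(hE_j)+\cO(h^\infty)$. The coordinates of $v$ satisfy $(hE_j-\rho)\lambda_j=\cO(h^\infty)$. Choose $E=E_j$ with $|\lambda_j|$ maximal. The coordinates belonging to other formal eigenvalues are then $\cO(h^\infty)$. So $\|v-w\|=\cO(h^\infty)$, and Proposition \ref{agmon} applies to $v-w$.
\end{proof}

In particular $\Im\omega=\frac14+\cO(h^\infty)$. We set $w^{\rm out}=\sum_{E_j=E}\lambda_jw_j^{\rm out}$.

\subsection{At large momentum}
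Proposition \ref{comp1} alone does not control the outgoing wave, because its error is much larger than $e^{-S/h}$ near the well. We bridge this gap by a functional that is localized both near $t=0$ and at large momentum.

For $u=(u_1,u_2)$ in the domain of $Q$, let $\widehat u_1(z',\xi)$ be the unitary $h$-Fourier transform in $t$. Define the $L^2(\R^{n-1})$-valued quantities
$$
y_u(\xi)=e^{i\omega\xi}\,\widehat u_1(\cdot,\xi),\qquad{\mathfrak m}(u)=\int_\R f'(\xi)\,y_u(\xi)\,d\xi,
$$
where
$$
f(\xi)=1-\exp(-h^{-2}e^\xi).
$$
The substitution $x=h^{-2}e^\xi$ gives
\be\label{Gamma}
{\mathfrak m}(u)=(2\pi h)^{-1/2}\int_\R h^{2i(\omega-t/h)}\,\Gamma(1+i\omega-it/h)\,u_1(\cdot,t)\,dt .
\ee
By Stirling's formula the kernel is $\cO(h^{-1}e^{-|t|/h})$. Since $\Phi\geq S-\kappa|t|$ and $\kappa<1/2$,
\be\label{mloc}
\|{\mathfrak m}(u)\|\leq Ch^{-1}e^{-S/h}\|e^{\Phi/h}u_1\| .
\ee

Put $\Lambda=S+1$, and fix $R_0\geq3$ with $R_0^2\geq2M+4$. Let $G(\xi)$ be smooth and nonincreasing, with $|G'|\leq1/4$, $G=0$ for $\xi\geq-R_0$, and $G=\Lambda$ for $\xi\leq-R_1$. Set $W=e^{(G(D)-\Lambda)/h}$ and
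$$
\epsilon(u)=\|W(Q-\rho)u\|+e^{-\Lambda/h}\|u\|_\cH .
$$

\begin{lemma}\label{HF}
For $u$ in the domain of $Q$,
\begin{align}
\|Wu_1\|+h^{-1}\|Wu_2\|_{H^1}&\leq C\|y_u(-R_1)\|+Ch^{-1}\epsilon(u),\label{HF1}\\
\|y_u(-R_1)\|&\leq C\|{\mathfrak m}(u)\|+Ch^{-3/2}\epsilon(u).\label{HF2}
\end{align}
Moreover, for $\xi\leq-R_1$ in a bounded set,
\be\label{HF3}
\|y_u(\xi)-y_u(-R_1)\|\leq Ch\|y_u(-R_1)\|+Ch^{-1}\epsilon(u).
\ee
\end{lemma}
\begin{proof}
The operators $W$ and $U$ commute. Exchange the roles of position and momentum in (\ref{Kur}). This shows that $\|WcW^{-1}\|\leq\sup_{\Omega_1}|c|+o(1)$ for every coefficient $c$. Hence
$$
\Re\la W(\widetilde P-\rho)W^{-1}g,g\ra\geq\|h\nabla g\|^2-(M+1)\|g\|^2\geq c\|g\|_{H^1}^2-C\|\one_{D\geq-R_0}g\|^2 .
$$
The second equation of the system gives $\|Wu_2\|_{H^1}\leq Ch\|Wu_1\|+C\epsilon(u)$. The first one then shows that $k:=(t-h\omega)u_1$ satisfies
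\be\label{k}
\|Wk\|\leq Ch^2\|Wu_1\|+C\epsilon(u),\qquad ih\,y_u'=e^{i\omega\xi}\,\widehat k .
\ee

Integrate this differential equation starting from $-R_1$. For $\xi<-R_1$, the weight is $1$, and the kernel $e^{-i\omega(\xi-\xi_1)}$, $\xi<\xi_1$, decays exponentially. For $-R_1<\xi<0$, we integrate in the direction in which the weight decreases. For $\xi>0$, the weight is $e^{-\Lambda/h}$ and no integration is needed. Therefore
$$
\|Wu_1\|\leq C\|y_u(-R_1)\|+Ch^{-1}\|Wk\|+\epsilon(u).
$$
Together with (\ref{k}), this gives (\ref{HF1}) and (\ref{HF3}).

Finally, an integration by parts gives
$$
{\mathfrak m}(u)-y_u(-R_1)=-\int(f-\one_{\xi>-R_1})\,y_u'\,d\xi .
$$
The function $(f-\one_{\xi>-R_1})e^{i\omega\xi}e^{(\Lambda-G)/h}$ has $L^2$ norm $\cO(h^{-1/2})$. To see this, use $f\leq\min(1,h^{-2}e^\xi)$ for $\xi<-R_1$, and $1-f=\exp(-h^{-2}e^\xi)$ for $\xi>-R_1$. So the integral is at most
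$$
Ch^{-3/2}\|Wk\|\leq Ch^{1/2}\|y_u(-R_1)\|+Ch^{-3/2}\epsilon(u),
$$
which proves (\ref{HF2}).
\end{proof}

\begin{proposition}\label{comp2}
Both $\|\one_{D\leq-R_1}(v-w^{\rm out})\|_\cH$ and $\|y_{v-w^{\rm out}}(-R_1)\|$ are $\cO(h^\infty e^{-S/h})$.
\end{proposition}
\begin{proof}
In this proof, $\equiv$ means equality modulo $\cO(h^\infty e^{-S/h})$. By (\ref{quasiout}), $\epsilon(v-w^{\rm out})\equiv0$. By (\ref{mloc}) and Proposition \ref{comp1}, ${\mathfrak m}(v)\equiv{\mathfrak m}(w)$. In view of Lemma \ref{HF}, it remains to prove that ${\mathfrak m}(w_j)\equiv{\mathfrak m}(w_j^{\rm out})$ when $E_j=E$.

Only the region $|t|\leq h^{3/4}$ contributes to (\ref{Gamma}) for $w_j$. There, the Taylor expansions used in Section \ref{out} have remainders of arbitrarily high order in $h$. The kernel in (\ref{Gamma}) is the Fourier transform of $f'e^{i\omega\xi}$, and we may compute it on the line $\Im\xi=\zeta_*(z')$. Fourier inversion then gives, term by term,
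$$
{\mathfrak m}(w_j)\equiv(2\pi h)^{1/2}h^{-n/4-\nu/2}\chi_0(z',\mu)e^{-\psi/h}\int_{\Im\xi=\zeta_*,\ \Re\xi\leq-2}f'(\xi)e^{i\omega\xi}A_1\,d\xi .
$$
The part $\Re\xi\geq-2$ is negligible, because $f'$ is $\cO(\exp(-ch^{-2}e^{\Re\xi}))$ there. The expansions may be integrated, because $f'e^{i\omega\xi}$ is $\cO(h^{-1/2})$ in $L^1$ on each horizontal line of the strip. The coefficients of $A_1$ are holomorphic, so we can move the contour to the real axis. The vertical segment at $\Re\xi=-2$ is negligible too, and we obtain ${\mathfrak m}(w_j^{\rm out})$.
\end{proof}

\section{Completion of the Proof}

\subsection{The flux formula}
Put $R_2=R_1+4S+3$. Let $f_0$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-R_2-1]$ and to $1$ on $[-R_2,\infty)$. The operator $J=f_0(D)e^{-D/2}$ is bounded and self-adjoint. With $T=JQ-Q^*J$, we have
\be\label{flux}
2i\,\Im\rho\,\la Jv,v\ra=\la Tv,v\ra .
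\ee
Here $Q^*=UP_{-\theta}U^{-1}$, and $e^{-D/2}c_\theta=c_{-\theta}e^{-D/2}$ for each coefficient $c$. Thus $T$ is the commutator $U[f_0(D),P]U^{-1}$ placed between two factors $e^{-D/4}$. Its entries satisfy
$$
T_{11}=-ihf_0'(D)e^{-D/2},\qquad T_{22}=\cO(h),\qquad T_{12}=-T_{21}^*=\cO(h^2):H^1\to L^2 .
$$
Also $\one_{D\geq-R_2}T\one_{D\geq-R_2}=0$. Translating a coefficient $c$ by $\pm i{\bf e}_n/2$ shows that its block between two half-lines in $D$ at distance $\ell$ is $\cO(e^{-\ell/2h})$. Hence $T\one_{D\geq-R_1}$ and $\one_{D\geq-R_1}T$ are $\cO(e^{-(2S+1)/h})$ as forms on $\cH$. Proposition \ref{comp2} gives
\be\label{flux1}
\la Tv,v\ra=\la Tw^{\rm out},w^{\rm out}\ra+\cO(h^\infty e^{-2S/h}).
\ee

Since $w$ is microlocalized at $(0,0)$, we have $\la Jv,v\ra=1+\cO(h^{1/2})$. Apply (\ref{HF1}) and (\ref{HF3}) to $v$, and use Proposition \ref{comp2} again. This gives
\be\label{flux2}
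\Im\rho=-\tfrac h2\big(1+\cO(h^{1/2})\big)\|y_{w^{\rm out}}(-R_1)\|^2+\cO(h^\infty e^{-2S/h}).
\ee
By the definition of $w^{\rm out}$,
\be\label{yout}
y_{w^{\rm out}}(-R_1)=(2\pi h)^{1/2}h^{-n/4-\nu/2}\chi_0\,e^{-\psi/h}e^{-i\omega R_1}\sum_j\lambda_jA_1^{(j)}(z',-R_1;h),
\ee
where $A^{(j)}$ is the symbol attached to $w_j$. The upper bound in Theorem \ref{main}(i) follows.

\subsection{Simple levels}
If $m=1$, we may renormalize $v$ so that $\lambda_1=1$. By Laplace's method at the well, $\la Jv,v\ra$ has an expansion in powers of $s$ with first term $1$. As in Section \ref{out}, $T$ acts on $w^{\rm out}$ through a formal operator ${\bf T}=\cO(h)$, whose coefficients are compactly supported in $\xi$. By Plancherel's formula in $t$,
$$
\la Tw^{\rm out},w^{\rm out}\ra=2\pi h^{1-n/2-\nu}\iint\chi_0^2\,e^{-2\psi/h}\,({\bf T}A)\cdot\overline A\,d\xi\,dz'
$$
modulo $\cO(h^\infty e^{-2S/h})$. Inserting this into (\ref{flux}) and (\ref{flux1}) proves (ii), with $b$ a series in the $s^k(h\ln\frac1h)^l$. Its leading term comes from $T_{11}$. By (\ref{lead}) and $\int f_0'=1$, it equals
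$$
\pi|r_*a_{1,0}|^2e^{-2e\zeta_*}
$$
near $Z$. For $e=e_1$ we have $s=h$ and $|a_{1,0}|=a_0$, which proves (iii).

\subsection{The lower bound}
Let $z'_0\in Z$ satisfy (\ref{H4}). Consider the amplitudes $a_j$ with $E_j=E$. By almost orthonormality, their Taylor series at $0$ are linearly independent over $\C((h^{1/2}))$. We change basis so that
$$
a_j=a_{j,0}+\cO(h^{1/2}),
$$
with the Taylor series of the $a_{j,0}$ linearly independent over $\C$. To do so, normalize each amplitude by a power of $h^{1/2}$. Whenever the leading terms are dependent, replace one amplitude by a combination whose leading term cancels, and normalize again. Each step lowers the finite, nonnegative valuation of the exterior product, so the process stops. Here we use that a solution of the first transport equation which is flat at $0$ vanishes identically.

The change of basis and its inverse are polynomially bounded in $h^{-1}$. Carry out Sections 4.3 and 4.4 for the new basis. Then (\ref{flux2}) and (\ref{yout}) remain valid, with $\nu$ replaced by $0$ and with new coefficients such that $h^N\leq|\lambda|\leq h^{-N}$.

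No nontrivial combination of the $a_{j,0}(\cdot,\mu)$ is flat at $z_0'$. Otherwise the transport equation, which is transversal to the hyperplane, would make the combination flat at $(z_0',\mu)$. It would then be flat along the backward trajectory, and so at $0$. By (\ref{H4}) and (\ref{lead}), the leading terms of the $A_1^{(j)}(\cdot,-R_1)$ therefore have linearly independent Taylor series at $z_0'$.

It follows that, for some fixed $k_0$, the Taylor polynomial of degree $k_0$ of $\sum\lambda_jA_1^{(j)}$ at $z_0'$ has norm at least $c|\lambda|$. All derivatives of this sum are $\cO(|\lambda|)$. By equivalence of norms on polynomials, its $L^2$ norm on $\{|z'-z_0'|\leq h^{1/2}\}$ is at least $c|\lambda|h^{k_0/2+(n-1)/4}$. On this ball $\psi\leq S+Ch$. Now (\ref{flux2}) and (\ref{yout}) give the lower bound, and Theorem \ref{main} is proved. \qed

\section{Optimality of the Range}

We prove Theorem \ref{opt}. Again $\delta=1$ and $\theta=h/4$, but now $\mu$ and $\tau$ are arbitrary. Put
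$$
k=\sqrt\mu,\qquad g(x)=\exp\big(-k(ix_n+x_n^2)/h\big).
$$
This function moves the ground state $u_0$ of $P_2$ onto the shell of $P_1$. It satisfies $\sup_{\Omega_1}|g|\leq e^{3k/h}$, while $g_{\pm\theta}=\cO(1)$ on $\R^n$.

Fix $r\in{\mathfrak B}$, and replace $r$ by $r+\lambda g$ and $r^*$ by $r^*+\lambda g^*$. The coupling term in the proof of Lemma \ref{loc} becomes $K=K_0+\lambda K_1+\lambda^2K_2$. By (\ref{rN}),
$$
\|K_0\|_\cN=\cO(h),\qquad\|K_1\|_\cN=\cO(h^{1/2}),\qquad\|K_2\|_\cN=\cO(1).
$$
Let $E_0$ be the first eigenvalue of $P_2$. We have $\|K\|_\cN=\cO(h)$ for complex $|\lambda|\leq h^{1/2}$ and $|\rho-E_0|\leq\eps h$. The right and left eigenfunctions of $P_{2,\theta}$ are $u^\pm=(u_0)_{\pm\theta}$, and $\|\cN^{1/2}u^\pm\|=\cO(h^{1/2})$. The Feshbach reduction gives the equation
$$
\rho=E_0-\la K(\rho,\lambda)u^+,u^-\ra+\cO(h^3)
$$
for the lowest resonance $\rho(\lambda)$, with all terms holomorphic. The scalar product is $\cO(h^2)$. By Cauchy's inequality in $\rho$, we may replace $\rho$ by $E_0$ in it. By Cauchy's inequality in $\lambda$, the coefficient of $\lambda^2$ in $\rho(\lambda)$ is
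$$
\rho^{(2)}=-h^2\la(P_1-E_0-i0)^{-1}gu_0,gu_0\ra+\cO(h^2).
$$
Hence
$$
\Im\rho^{(2)}=-\pi h^2\int|U(gu_0)(z',\mu+E_0)|^2dz'+\cO(h^2).
$$

By the harmonic approximation, $gu_0=h^{-n/4}e^{-ikx_n/h}g_h(x/\sqrt h)$, where $g_h$ tends to a Gaussian in the Schwartz space. At $\xi=-k{\bf e}_n+\sqrt h\,\eta$, the phase $((\mu+E_0)\xi_n-F(\xi))/h$ equals a constant plus $k|\eta|^2+\cO(\sqrt h\la\eta\ra^3)$. Plancherel's formula in $z'$ now shows that $h^{1/2}$ times the last integral tends to a positive Gaussian integral. So $\Im\rho^{(2)}\leq-ch^{3/2}$.

Take $\lambda=e^{-4k/h}$. Then
$$
\Im\big(\rho(\lambda)+\rho(-\lambda)-2\rho(0)\big)\leq-ch^{3/2}e^{-8k/h}.
$$
For small $h$, one of the three couplings $r$, $r\pm\lambda g$ therefore has $|\Im\rho_1|>e^{-9k/h}$. All three are within $e^{-k/h}$ of $r$. For fixed small $h$, $\rho_1$ is continuous on ${\mathfrak B}$. Consequently, for each large $j$, the set
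$$
\{r\in{\mathfrak B}\,;\ |\Im\rho_1|>e^{-9k/h}\mbox{ for some }h<1/j\}
$$
is open and dense. Baire's theorem gives the first assertion.

Finally, if $\tau\leq1$ and $\mu$ is large, then (\ref{H1}) gives $d\geq c\sqrt\tau\mu$ on $\Sigma$, whereas $V^{3/2}\leq C\tau^{3/2}$. Thus $2S\geq c\sqrt{\tau\mu}\sqrt\mu>9\sqrt\mu$ when $\tau\mu$ is large enough. \qed

\appendix

\section{Proof of Lemma \ref{struct}}\label{appA}

Since $F$ is a cubic form, $F(\xi+\eta/2)-F(\xi-\eta/2)=\eta\cdot q(\xi)+F(\eta)/4$. So the Weyl symbol of $UcU^{-1}$ is exactly $c^\sharp(z-q(\xi))$, where
$$
c^\sharp(x)=e^{-iF(hD)/4h}c(x)=\frac1{(2\pi h)^n}\iint e^{iy\cdot\eta/h}\,c\big(x-y-q(\eta)/12\big)\,dy\,d\eta .
$$
The second equality uses $\eta\cdot q(\eta)=3F(\eta)$. For a small $\alpha=\alpha(n)>0$, deform this oscillatory integral to the contour
$$
y=\mu_1a+i\alpha\frac b{\la b\ra},\qquad\eta=\sqrt{\mu_1}\,b+i\alpha\frac a{\sqrt{\mu_1}\la a\ra\la b\ra},\qquad(a,b)\in\R^{2n}.
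$$
On this contour, $Y=y+q(\eta)/12$ satisfies $|\Im Y|\leq1/8$, and
$$
\Im(y\cdot\eta)=\alpha\sqrt{\mu_1}\Big(\frac{|b|^2}{\la b\ra}+\frac{|a|^2}{\la a\ra\la b\ra}\Big).
$$
The integral converges absolutely, uniformly in $h$. Let $c^\flat$ be its part over $|a|^2+|b|^2\leq1$. Then $c^\sharp-c^\flat$ is holomorphic and $\cO(e^{-c_n\sqrt{\mu_1}/h})$ in $|\Im x|\leq1/4$, where $c_n>0$ depends only on $n$. The inverse of $c\mapsto c^\sharp$ is given by the same formula with $-q$ in place of $q$. Therefore the operator with Weyl symbol $(c^\sharp-c^\flat)(z-q(\xi))$ is the conjugate by $U$ of a multiplication operator of the same exponentially small size.

In the integral defining $c^\flat$ we have $|\Re Y|\leq C_n\mu_1$. Suppose that $|\Im z|\leq1/8$ and
\be\label{dom}
|\Im\xi|\leq c_n'\big(\mu_1+(\Re z_n)_+\big)^{-1/2},
\ee
with $c_n'$ small. Then $z-q(\xi)-Y\in\Omega'$. Indeed, if $|\Re\xi|^2\leq C_n'(\mu_1+(\Re z_n)_+)$, its imaginary part is at most $1/2$. Otherwise its last coordinate has real part at most $-|\Re\xi|^2/2$, while its imaginary part is at most $1/4+Cc_n'|\Re\xi|$. Thus $c^\flat(z-q(\xi))$ is bounded and holomorphic in the region (\ref{dom}). By stationary phase it has an expansion in powers of $h$ there, and it equals $c(z-q(\xi))+\cO(h^2)$.

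Define $\widetilde c=\chi(z_n/\mu_1)c^\flat(z-q(\xi))$, where $\chi=1$ on $(-\infty,8]$ and $\chi=0$ on $[9,\infty)$. Cauchy's inequalities give the symbol estimates.

It remains to consider the kernel with amplitude $(1-\chi(x_n/\mu_1))c^\flat(x-q(\xi))$, $x=(z+y)/2$, when $z$ or $y$ is smoothly cut off to have last coordinate at most $4\mu_1$. On its support, $|z-y|\geq x_n\geq8\mu_1$. By (\ref{dom}) we may shift $\xi$ by $ic_n''(z-y)|z-y|^{-3/2}$. This produces the factor $e^{-c_n''|z-y|^{1/2}/h}$, which absorbs the polynomial growth of all derivatives of the amplitude. The Calder\'on--Vaillancourt theorem gives the two exponential bounds on $B_c$. The operator $B_c$ is bounded because $UcU^{-1}$ and $\Op(\widetilde c)$ are.

The argument uses holomorphy only near $\Omega'$, so it applies to $c_\theta$. \qed

\section{Proof of Lemma \ref{calc}}\label{appB}

Throughout, $\eta=h\sigma$.

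(a) After a cut-off in $z$, one has exactly
$$
\Op(a)\big(e^{-it\sigma}b\big)=e^{-it\sigma}\,\Op\big(a(z,\xi-\eta{\bf e}_n)\big)b .
$$
Modulo $\cO(h^\infty)$, we may take a classical symbol $a$ to be smooth in $s$ up to $s=0$. The last operator then preserves functions that are smooth in $(z,\eta,s)$ and rapidly decreasing in $\eta$. It also preserves the remainder estimates. This proves (a).

(b) Since $(t-h\omega)I[\widetilde b]=I[(-i\partial_\sigma-h\omega)\widetilde b]$, we must solve
$$
(-i\partial_\sigma-h\omega)\widetilde b=b .
$$
Consider a term $\sigma^{-j}(\ln\sigma)^l\gamma(\eta)$ with $j\geq1$. Write
$$
\gamma=e^{i\omega\eta}\sum_{p<j}\gamma_p\eta^p+\eta^j\widetilde\gamma(\eta).
$$
Here $\widetilde\gamma$ is smooth and rapidly decreasing, because $\Im\omega>0$. The $p$-th piece is solved by $ie^{i\omega\eta}\gamma_ph^p$ times a primitive of $\sigma^{p-j}(\ln\sigma)^l$. This has the form $\sigma^{1-j}\eta^pe^{i\omega\eta}$ times a polynomial in $\ln\sigma$ of degree at most $l+1$. The last piece is solved by
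$$
i\sigma^{1-j}\eta^j\int_0^1e^{i\omega\eta(1-u)}(\ln\sigma+\ln u)^l\,\widetilde\gamma(\eta u)\,du .
$$
All these terms have order $1-j$, so they can be resummed.

We are left with a right side $b$ of order $-\infty$. For it we take
$$
\widetilde b(\sigma)=i\int_{-\infty}^\sigma e^{ih\omega(\sigma-\sigma_1)}b(\sigma_1)\,d\sigma_1 .
$$
For $\sigma\geq1$, and modulo order $-\infty$, this equals
$$
ie^{i\omega\eta}\int_\R e^{-ih\omega\sigma_1}\chi(h\sigma_1)b(\sigma_1)\,d\sigma_1,
$$
where $\chi\in C_0^\infty$ equals $1$ near $0$. The last integral is smooth in $(z,s)$, and at $t=0$ it is $I[b]+\cO(s)$. This proves (b).

(c) Put $p(z,\eta)=\widetilde p(z,i\nabla\varphi-\eta{\bf e}_n)$. We have $p(z,0)=0$ and $\partial_\eta p(z,0)=-iX_n\neq0$. Moreover $\Re p\geq\eta^2/2$, by (\ref{Rep}). So $p/\eta$ is smooth for $\eta\geq0$, and its modulus is at least $c\la\eta\ra$.

By the formula in (a), $\cL$ acts on amplitudes as multiplication by $h^{-1}p=\sigma\cdot(p/\eta)$, plus an operator that preserves the order. Successive divisions and a resummation give $b\in S^{-1}_k$ such that $f-\cL I[b]$ is smooth. The function $I[b]$ and this smooth remainder are still $\cO(h^\infty)$ for $t<-2t_0$. We remove the remainder by solving the transport equations along $X$, with zero data on $\{t=-5t_0/2\}$. This is possible because the backward trajectories stay in $\cU$ and cross this hypersurface exactly once. \qed

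\end{document}
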